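\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Swiech}{\'{S}wi\c{e}ch}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{{\cal P}^+}
\newcommand{\PM}{{\cal P}^-}

\title{Short proofs of existence and uniqueness\\ of entire solutions for elliptic equations\\ with a superlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the two theorems of Galise, Koike, Ley and Vitolo on the equation $F(x,D^2u)+H(x,Du)-|u|^{s-1}u=f$ in $\R^n$. For continuous data and Hamiltonians of convex type, existence and uniqueness both follow from one fact: a subsolution lying above a supersolution coincides with it. Its proof needs neither an ABP inequality nor a growth estimate on the solutions, and it works under weaker assumptions. For measurable data, existence is deduced from the theory of equations with linear growth in the gradient.
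\end{abstract}

\section{Introduction}

This note deals with elliptic equations posed in all of $\R^n$, with no condition at infinity on the unknown. Their solutions are called \emph{entire}. Throughout, $s>1$ and $g(r)=|r|^{s-1}r$.

Brezis \cite{Br} discovered that
$$\Delta u-g(u)=f(x)$$
has exactly one entire solution for each locally integrable $f$. Esteban, Felmer and Quaas \cite{EFQ} replaced the Laplacian with a fully nonlinear operator, and Galise and Vitolo \cite{GV} allowed measurable coefficients and Lipschitz gradient terms. Superlinear gradient terms were added to the semilinear equation by Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ}. Galise, Koike, Ley and Vitolo \cite{GKLV} then proved an existence theorem and a uniqueness theorem for
\begin{equation}\label{E}
F(x,D^2u)+H(x,Du)-g(u)=f(x).
\end{equation}
Our purpose is to give simpler proofs of both.

The functions $F$ and $H$ are measurable in $x$. With ${\cal P}^\pm$ the Pucci operators of constants $0<\lambda\le\Lambda$, the basic assumptions are that, for a.e.\ $x$,
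\begin{equation}\label{F1}
F(x,0)=0,\qquad \PM(X-Y)\le F(x,X)-F(x,Y)\le\PP(X-Y),
\end{equation}
and, for some $\gamma_1,\gamma_m>0$,
\begin{equation}\label{H1}
H(x,0)=0,\quad |H(x,p)-H(x,q)|\le\big(\gamma_1+\gamma_m(|p|^{m-1}+|q|^{m-1})\big)|p-q|.
\end{equation}
The first result is \cite[Theorem 1.1]{GKLV}.

\begin{teo}\label{ex}
Assume (\ref{F1}) and (\ref{H1}) with $1\le m\le2$ and $s>m$. For every $f\in L^n_{\rm loc}(\R^n)$, equation (\ref{E}) has an entire $L^n$-viscosity solution.
\end{teo}

For uniqueness we take the structure conditions of \cite{GKLV}. The first is
\begin{equation}\label{F2}
F\text{ is continuous in }x,\qquad F(x,\sigma X)=\sigma F(x,X)\quad\text{for }0<\sigma<1.
\end{equation}
Next, for each $R>0$ there is a modulus $\omega_R$ such that
\begin{equation}\label{F3}
F(x,X)-F(y,Y)\le\omega_R\big(|x-y|+\e^{-1}|x-y|^2\big)
\end{equation}
if $|x|,|y|<R$, $\e>0$ and
\begin{equation}\label{mat}
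-\frac3\e\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac3\e\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
Finally, there are a modulus $\omega$, constants $\gamma_1,\gamma_m,\underline c,A>0$ and $\sigma_0\in(0,1)$ such that, for all $x,y,p,q\in\R^n$ and $\sigma\in(\sigma_0,1)$,
\begin{equation}\label{H2}
\begin{split}
|H(x,p+q)-H(y,p)|\le{}&\omega(|x-y|)(|p|^m+1)\\
&+\big(\gamma_1+\gamma_m(|p|^{m-1}+|q|^{m-1})\big)|q|,
\end{split}
\end{equation}
\begin{equation}\label{H3}
H(x,p)-\sigma H(x,p/\sigma)\le(1-\sigma)(A-\underline c|p|^m).
\end{equation}
The model is $H=c(x)|p|^m$, with $c$ bounded, uniformly continuous and $\inf c>0$. We write $m'=m/(m-1)$ and $f^\pm=\max(\pm f,0)$.

\begin{teo}\label{un}
Assume (\ref{F1}), (\ref{F2}), (\ref{F3}), (\ref{H2}) and (\ref{H3}) with $1<m<s$. If $f$ is continuous and
\begin{equation}\label{gr}
f^-(x)=o(|x|^{m'})\quad\text{as }|x|\to\infty,
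\end{equation}
then (\ref{E}) has exactly one continuous entire viscosity solution. This remains true if (\ref{H3}) is assumed for $-H$ and (\ref{gr}) for $f^+$.
\end{teo}

This statement contains \cite[Theorem 1.2]{GKLV}, which requires $m\le2$ and $f^-=O(|x|^\rho)$ for some
$$\rho<\rho_0:=m'\min\Big\{\frac{s-1}{s},\ \frac{2(s-m)}{ms}\Big\}.$$
Indeed $\rho_0<m'$. Condition (\ref{gr}) is the one used by Koike and Ley \cite{KL} for a linear zero order term and solutions of restricted growth.

\subsection{Comparison with the original proofs}

In \cite{GKLV}, two solutions $u,v$ are compared by testing $u-\sigma v$ with a barrier. The absorption term gives $g(u)-g(\sigma v)$ plus a remainder $(\sigma^s-\sigma)g(v)$, which has the wrong sign where $v>0$. The remainder is controlled by a growth estimate for $v$. That estimate rests on bounds in small balls, and these rest on the superlinear ABP inequality of Koike and \Swiech\ \cite{KS1}.

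Our main observation is that this chain can be removed. If $v\le u$, then
$$g(u)-\sigma g(v)\ge2^{1-s}(u-\sigma v)^s\quad\text{where }u>\sigma v,$$
with no remainder. The order $v\le u$ is easy to arrange. It holds for the minimum and the maximum of two solutions, and for the two envelopes produced by Perron's method. So one argument gives both halves of Theorem~\ref{un}. The whole proof consists of Lemma~\ref{bar}, Section~\ref{secun} and the Appendix, and it quotes only basic facts from \cite{CIL}.

For Theorem~\ref{ex} we keep the usual scheme of solving in balls and passing to the limit. We let the barrier absorb the bounded part of $f$, so that no small balls or coverings are needed. Moreover, \cite{GKLV} quotes four theorems on equations with superlinear gradient terms: the ABP inequality of \cite{KS1} and the solvability, regularity and stability theorems of Sirakov \cite{Sir}. Here a truncation and one change of unknown reduce everything to the theory with linear growth.

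Several ingredients are borrowed. The barrier goes back to Osserman \cite{O}. The use of $u-\sigma v$ follows \cite{DL,KL,BKLT}. Lemma~\ref{lin} is a form of \cite[Lemma 5.2]{GKLV}, proved again here by the same method, and the scale $1-\sigma\sim R^{-m'}$ also comes from \cite{GKLV}. The exponential change of unknown and the truncation are classical; for viscosity solutions see \cite{KS0,Sir}. Lemma~\ref{mp}, Lemma~\ref{eq} and the stability step of Section~\ref{secex} are special cases of results in \cite{KS1,Sir}, for which we give direct proofs. Reducing uniqueness to an ordered pair is also a familiar device. To our knowledge, its use to remove the remainder is new.

\section{Preliminaries}

Let $B_r(y)$ be the open ball of centre $y$ and radius $r$, and $B_r=B_r(0)$. For a symmetric matrix $X$ we set $\PP(X)=\sup\{{\rm Tr}(MX):\lambda I\le M\le\Lambda I\}$ and $\PM(X)=-\PP(-X)$.

\begin{defi}
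A function $u\in C(\Omega)$ is an $L^n$-viscosity subsolution of $G(x,u,Du,D^2u)=f$ if, whenever $B\subset\Omega$ is a ball, $\varphi\in W^{2,n}(B)$, $\e>0$ and
$$G(x,u,D\varphi,D^2\varphi)-f\le-\e\quad\text{a.e. in }B,$$
the function $u-\varphi$ has no local maximum in $B$. Supersolutions are defined symmetrically, and a solution is both.
\end{defi}

Up to the end of Section~\ref{secex} all equations are meant in this sense. By the Sobolev embedding, each $\varphi\in W^{2,n}(B)$ is continuous on $\overline B$ and has $|D\varphi|^2\in L^n(B)$.

We shall use the symmetry
\begin{equation}\label{sym}
(u,F,H,f)\mapsto\big(-u,\,-F(x,-X),\,-H(x,-p),\,-f\big).
\end{equation}
It exchanges sub- and supersolutions of (\ref{E}) and preserves (\ref{F1}), (\ref{H1}), (\ref{F2}) and (\ref{H2}). It preserves (\ref{F3}) too, because (\ref{mat}) is invariant under $(X,Y)\mapsto(-Y,-X)$. It exchanges the two cases of Theorem~\ref{un}.

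For Theorem~\ref{ex} we quote three standard results. In (b) and (c), $0\le h\in L^n$, and $C,p_0>0$ depend only on $n,\lambda,\Lambda$.

\begin{itemize}
\item[(a)] \emph{Solvability} \cite[Theorem 4.1]{CKLS}. Suppose that $F$ satisfies (\ref{F1}), $H(x,0)=0$, $H$ is Lipschitz in $p$ uniformly in $x$, and $f\in L^n(B_R)$. Then (\ref{E}) has a solution in $B_R$ that is continuous on $\overline B_R$ and vanishes on $\partial B_R$.

\item[(b)] \emph{ABP inequality} \cite[Proposition 3.3]{CCKS}. If $\Omega\subset B_R$ is open and $W\in C(\overline\Omega)$ is a subsolution of $\PP(D^2W)=-h$ in $\Omega$, then
$$\max_{\overline\Omega}W\le\max_{\partial\Omega}W+CR\|h\|_{L^n(\Omega)}.$$

\item[(c)] \emph{Weak Harnack inequality} (see \cite[Section 4]{KS2}). If $V\ge0$ is a supersolution of $\PM(D^2V)=h$ in $B_{2r}(y)$, then
$$\Big(r^{-n}\int_{B_r(y)}V^{p_0}\Big)^{1/p_0}\le C\Big(\inf_{B_r(y)}V+r\|h\|_{L^n(B_{2r}(y))}\Big).$$
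\end{itemize}

The gradient term will be handled through the equation
\begin{equation}\label{Q}
\PP(D^2w)+\lambda K|Dw|^2=-h,\qquad K>0,\quad 0\le h\in L^n.
\end{equation}

\begin{lem}\label{exp}
If $w\le0$ is a subsolution of (\ref{Q}), then $W=e^{Kw}$ is a subsolution of $\PP(D^2W)=-2Kh$.
\end{lem}

\begin{proof}
Otherwise some $\Phi\in W^{2,n}$ touches $W$ from above at a point, near which $\PP(D^2\Phi)\le-2Kh-\e$ a.e. In a small ball around this point $0<\Phi<2$, and $\varphi=K^{-1}\log\Phi\in W^{2,n}$ touches $w$ from above. From $D^2\Phi=K\Phi(D^2\varphi+KD\varphi\otimes D\varphi)$ we get
$$\PP(D^2\varphi)+\lambda K|D\varphi|^2\le\frac{\PP(D^2\Phi)}{K\Phi}\le-h-\frac{\e}{2K},$$
which is impossible.
\end{proof}

\begin{lem}\label{mp}
Given $K,R,\theta>0$, there is $\delta>0$ with the following property. If $\Omega\subset B_R$ is open, $\|h\|_{L^n(\Omega)}\le\delta$ and $w\in C(\overline\Omega)$ is a subsolution of (\ref{Q}) in $\Omega$, then $\max_{\overline\Omega}w\le\max_{\partial\Omega}w+\theta$.
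\end{lem}

\begin{proof}
We may assume $\max_{\overline\Omega}w=0$. Lemma~\ref{exp} and (b) give
$$1\le\exp\big(K\max_{\partial\Omega}w\big)+2CKR\delta.$$
It suffices to take $2CKR\delta=1-e^{-K\theta}$.
\end{proof}

\section{Uniform Estimates}

Let $1\le m<s$. For $a,R>0$ we use the barrier
$$\psi_{a,R}(x)=a\Big(1-\frac{|x|^2}{R^2}\Big)^{-\mu}\quad\text{in }B_R,\qquad\mu=\frac{2m}{s-m}.$$
It satisfies $\psi_{a,R}\ge a$ and tends to $+\infty$ at $\partial B_R$.

\begin{lem}\label{bar}
There is $C_0=C_0(n,\Lambda,m,s)$ such that $\psi=\psi_{a,R}$ satisfies
\begin{equation}\label{b1}
\PP(D^2\psi)\le C_0a^{1-s}R^{-2}\psi^s,\qquad|D\psi|^m\le C_0a^{m-s}R^{-m}\psi^s.
\end{equation}
In particular, given $R,\beta,L>0$, for all large $a$ we have
\begin{equation}\label{b2}
\PP(D^2\psi)+\beta|D\psi|^m+L\le\psi^s\quad\text{in }B_R.
\end{equation}
\end{lem}

\begin{proof}
By scaling it is enough to prove (\ref{b1}) for $a=R=1$. Then $\psi\ge1$, and differentiation gives $|D\psi|+\|D^2\psi\|\le C\psi^{1+2/\mu}=C\psi^{s/m}$, whence (\ref{b1}). Inequality (\ref{b2}) follows because $s>m\ge1$ and $L\le La^{-s}\psi^s$.
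\end{proof}

In the rest of this section $m\le2$. Put $\gamma=\gamma_1+2\gamma_m$, so that (\ref{H1}) gives $|H(x,p)|\le\gamma(1+|p|^m)$. If $u$ solves (\ref{E}), then both $u$ and $-u$ are subsolutions of
\begin{equation}\label{X}
\PP(D^2u)+\gamma|Du|^m-g(u)=-|f|-\gamma.
\end{equation}

\begin{lem}\label{bd}
Let $f\in L^n(B_R)$. There is $a>0$ such that every subsolution $u\in C(\overline B_R)$ of (\ref{X}) in $B_R$ satisfies $u\le\psi_{a,R}+1$.
\end{lem}

\begin{proof}
Take $\delta$ from Lemma~\ref{mp} with $\lambda K=2\gamma$ and $\theta=1$. Choose $L$ so large that $h=(|f|+3\gamma-L)^+$ has $\|h\|_{L^n(B_R)}\le\delta$. Then choose $a$ so that $\psi=\psi_{a,R}$ satisfies (\ref{b2}) with $\beta=2\gamma$.

The open set $\Omega=\{u>\psi\}$ is relatively compact in $B_R$, and $w=u-\psi$ vanishes on $\partial\Omega$. In $\Omega$ we have $g(u)\ge\psi^s$. Since $\PP$ is subadditive and $|D\psi+q|^m\le2|D\psi|^m+2(1+|q|^2)$, it follows from (\ref{b2}) that $w$ is a subsolution of (\ref{Q}) in $\Omega$. Lemma~\ref{mp} gives $w\le1$.
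\end{proof}

\begin{lem}\label{eq}
Let $f\in L^n(B_R)$ and $N>0$. The functions $u$ such that $|u|\le N$ and $\pm u$ are subsolutions of (\ref{X}) in $B_R$ form an equicontinuous family.
\end{lem}

\begin{proof}
Both $u$ and $-u$ are subsolutions of (\ref{Q}) with $\lambda K=\gamma$ and $h=|f|+2\gamma+N^s$. Let $B_{2r}(y)\subset B_R$, and let $\Theta(r)$ be the oscillation of $u$ in $B_r(y)$. After changing the sign of $u$ if necessary, $z=\sup_{B_{2r}(y)}u-u$ is at least $\Theta(2r)/2$ on at least half of $B_r(y)$.

By Lemma~\ref{exp}, $V=1-e^{-Kz}$ is a supersolution of $\PM(D^2V)=2Kh$ in $B_{2r}(y)$. Also $Ke^{-2KN}z\le V\le Kz$ there. So (c) gives
$$\Theta(2r)\le C\Big(\inf_{B_r(y)}z+r\Big)\le C\big(\Theta(2r)-\Theta(r)+r\big),$$
with $C>1$ independent of $u$ and $r$. Thus $\Theta(r)\le(1-1/C)\Theta(2r)+r$. By iteration, $\Theta(r)\to0$ as $r\to0$, uniformly in $u$.
\end{proof}

\section{Existence}\label{secex}

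\begin{proof}[Proof of Theorem~\ref{ex}]
Let $\pi_k$ be the projection of $\R^n$ onto $\overline B_k$, and set $H_k(x,p)=H(x,\pi_kp)$. Then $H_k$ is Lipschitz in $p$ and satisfies (\ref{H1}) with the same constants as $H$. By (a), equation (\ref{E}) with $H_k$ in place of $H$ has a solution $u_k$ in $B_k$. The functions $\pm u_k$ are subsolutions of (\ref{X}). By Lemmas~\ref{bd} and~\ref{eq}, a subsequence converges locally uniformly to some $u\in C(\R^n)$. In view of (\ref{sym}), it remains to show that $u$ is a subsolution of (\ref{E}).

If it is not, there are $B=B_r(x_0)$, $\varphi\in W^{2,n}(B)$ and $\e>0$ such that $x_0$ maximizes $u-\varphi$ over $\overline B$ and
$$F(x,D^2\varphi)+H(x,D\varphi)-g(u)-f\le-\e\quad\text{a.e. in }B.$$
Since $|D\varphi|^2\in L^n(B)$, dominated convergence shows that
$$e_k:=|H_k(x,D\varphi)-H(x,D\varphi)|+|g(u_k)-g(u)|\to0\quad\text{in }L^n(B).$$
For $0<\tau<1$ put $w_k=(u_k-\varphi)/\tau-|x-x_0|^2$. If $\chi$ is a test function for $w_k$, then $\zeta=\varphi+\tau(\chi+|x-x_0|^2)$ is one for $u_k$. As $m\le2$, (\ref{H1}) implies $|H_k(x,p+\tau q)-H_k(x,p)|\le C\tau(1+|p|^2+|q|^2)$. Together with (\ref{F1}), this gives
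$$F(x,D^2\zeta)+H_k(x,D\zeta)-g(u_k)-f\le\tau\big(\PP(D^2\chi)+C_1|D\chi|^2+h_k\big),$$
where $C_1$ does not depend on $k$ or $\tau$, and
$$h_k=\big(C_1(1+|D\varphi|^2)-\e/\tau\big)^++e_k/\tau.$$
So $w_k$ is a subsolution of (\ref{Q}) in $B$, with $\lambda K=C_1$ and $h=h_k$.

Take $\delta$ from Lemma~\ref{mp} with $\theta=r^2/2$. Fix $\tau$ so small that the first term of $h_k$ has $L^n(B)$-norm at most $\delta/2$. For large $k$ we then have $w_k(x_0)\le\max_{\partial B}w_k+r^2/2$. In the limit,
$$(u-\varphi)(x_0)\le\max_{\partial B}(u-\varphi)-\tau r^2/2,$$
contrary to the choice of $x_0$.
\end{proof}

\section{Uniqueness}\label{secun}

We now work under the assumptions of Theorem~\ref{un}. By (\ref{sym}) we may restrict ourselves to the case (\ref{H3}), (\ref{gr}). The data are continuous, and we use ordinary viscosity solutions \cite{CIL}: subsolutions are upper semicontinuous, supersolutions are lower semicontinuous, and test functions are $C^2$.

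\begin{lem}\label{key}
Let $u,v\in\R$ and $0<\sigma<1$. If $u\ge v$ and $u>\sigma v$, then
$$g(u)-\sigma g(v)\ge2^{1-s}(u-\sigma v)^s.$$
\end{lem}

\begin{proof}
If $v>0$, then $u^s-\sigma v^s\ge u^{s-1}(u-\sigma v)\ge(u-\sigma v)^s$. If $v\le0$, then $\sigma g(v)\le g(\sigma v)$, and we use the standard inequality $g(\alpha)-g(\beta)\ge2^{1-s}(\alpha-\beta)^s$ for $\alpha\ge\beta$.
\end{proof}

The next lemma is obtained by doubling the variables; the proof is in the Appendix.

\begin{lem}\label{lin}
There is $\Gamma>0$, depending only on $m,\gamma_1,\gamma_m,\underline c,A$, with the following property. Let $u$ be a subsolution and $v$ a supersolution of (\ref{E}), let $\sigma\in(\sigma_0,1)$ and $t=1-\sigma$. If $\psi\in C^2$, then at each local maximum point of $u-\sigma v-\psi$,
$$g(u)-\sigma g(v)\le\PP(D^2\psi)+\Gamma t^{1-m}|D\psi|^m+t(\Gamma-f).$$
\end{lem}

\begin{prop}\label{ord}
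If $u$ is an entire subsolution of (\ref{E}), $v$ is an entire supersolution and $v\le u$, then $u=v$.
\end{prop}

\begin{proof}
Suppose that $u(x_0)-v(x_0)=2a>0$. Fix $\kappa>0$, and for large $R$ put
$$t=\kappa R^{-m'},\qquad\sigma=1-t,\qquad\psi=\psi_{a,R}.$$
As $R\to\infty$, $(u-\sigma v-\psi)(x_0)\to a$. Hence for large $R$ the function $u-\sigma v-\psi$ attains a positive maximum in $B_R$. At a maximum point we apply Lemma~\ref{key}, then Lemma~\ref{lin} and (\ref{b1}). Since $t^{1-m}R^{-m}=\kappa^{1-m}$, we obtain
\begin{align*}
2^{1-s}\psi^s&\le g(u)-\sigma g(v)\\
&\le C_0\big(a^{1-s}R^{-2}+\Gamma a^{m-s}\kappa^{1-m}\big)\psi^s+\kappa R^{-m'}\Big(\Gamma+\sup_{B_R}f^-\Big).
\end{align*}
By (\ref{gr}) the last term tends to $0$ as $R\to\infty$. Dividing by $\psi^s\ge a^s$ and passing to the limit, we find
$$2^{1-s}\le C_0\Gamma a^{m-s}\kappa^{1-m}.$$
This is false for large $\kappa$.
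\end{proof}

\begin{proof}[Proof of Theorem~\ref{un}]
If $u_1,u_2$ are entire solutions, then $\max(u_1,u_2)$ is a subsolution and $\min(u_1,u_2)$ is a supersolution. By Proposition~\ref{ord} they coincide, so $u_1=u_2$.

For existence, note that (\ref{H2}) gives $|H(x,p)|\le|H(x,0)|+\gamma(1+|p|^m)$ with $\gamma=\gamma_1+2\gamma_m$. For each integer $k\ge1$ choose $a_k\ge k$ such that $\psi_k=\psi_{a_k,k}$ satisfies (\ref{b2}) with $\beta=\gamma$ and $L=\gamma+\sup_{B_k}(|f|+|H(\cdot,0)|)$. Then $\psi_k$ is a supersolution and $-\psi_k$ a subsolution of (\ref{E}) in $B_k$. Set $\psi_k=+\infty$ outside $B_k$ and $\overline u=\min_k\psi_k>0$. Near each point, $\overline u$ is the minimum of finitely many smooth $\psi_k$. So $\overline u$ is a continuous entire supersolution, and $-\overline u$ is a subsolution.

Let $U$ be the supremum of all entire subsolutions lying between $-\overline u$ and $\overline u$. By Perron's method \cite[Section 4, Lemmas 4.2 and 4.4]{CIL}, its upper semicontinuous envelope $U^*$ is a subsolution and its lower semicontinuous envelope $U_*$ is a supersolution. Since $U_*\le U^*$, Proposition~\ref{ord} gives $U_*=U^*$. Thus $U$ is a continuous entire solution.
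\end{proof}

\begin{remark}
The proof of Theorem~\ref{un} never uses $\lambda>0$, so the theorem also holds in the degenerate case $\lambda=0$.
\end{remark}

\appendix
\section{Appendix}

\subsection*{Proof of Lemma~\ref{lin}}

Let $\hat x$ be the maximum point. Adding $|x-\hat x|^4$ to $\psi$, we may assume that the maximum is strict in a closed ball $\overline B$ centred at $\hat x$. Let $(x_\e,y_\e)$ maximize
$$u(x)-\psi(x)-\sigma v(y)-\frac{|x-y|^2}{2\e}$$
over $\overline B\times\overline B$. By \cite[Lemma 3.1]{CIL} and semicontinuity, as $\e\to0$,
$$x_\e,y_\e\to\hat x,\qquad\frac{|x_\e-y_\e|^2}{\e}\to0,\qquad u(x_\e)\to u(\hat x),\qquad v(y_\e)\to v(\hat x).$$
Put $p=(x_\e-y_\e)/\e$ and $q=D\psi(x_\e)$. For small $\e$, the theorem on sums \cite[Theorem 3.2]{CIL} provides $X,Y$ satisfying (\ref{mat}) with $(p,X)\in\overline J^{2,+}(u-\psi)(x_\e)$ and $(p,Y)\in\overline J^{2,-}(\sigma v)(y_\e)$. Using (\ref{F2}) in the second line, we get
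\begin{align*}
F(x_\e,X+D^2\psi(x_\e))+H(x_\e,p+q)-g(u(x_\e))&\ge f(x_\e),\\
F(y_\e,Y)+\sigma H(y_\e,p/\sigma)-\sigma g(v(y_\e))&\le\sigma f(y_\e).
\end{align*}

By (\ref{F1}) and (\ref{F3}), the difference of the $F$ terms is at most $\PP(D^2\psi(x_\e))+o(1)$. As soon as $\omega(|x_\e-y_\e|)\le t\underline c/2$, adding (\ref{H2}) and (\ref{H3}) gives
\begin{align*}
H(x_\e,p+q)-\sigma H(y_\e,p/\sigma)&\le\gamma_m|p|^{m-1}|q|-\tfrac12t\underline c|p|^m\\
&\qquad+\gamma_1|q|+\gamma_m|q|^m+t(A+\underline c/2)\\
&\le\Gamma\big(t^{1-m}|q|^m+t\big).
\end{align*}
The last step uses $t<1$, the bound $|q|\le t+t^{1-m}|q|^m$, and Young's inequality in the form
$$\gamma_m|p|^{m-1}|q|\le\tfrac12t\underline c|p|^m+\gamma_m^m(t\underline c/2)^{1-m}|q|^m.$$
The lemma follows on subtracting the two viscosity inequalities and letting $\e\to0$.\hfill$\Box$

\end{document}
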